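\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ques}[theo]{Question}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}
\def\ex{{\rm ex}}

\begin{document}

\title{Wheels with undivided spokes: extremal number and coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-wheel is a cycle together with a vertex off the cycle that has $r$
neighbors on it. Thomassen determined in 1974 how many edges force a
$3$-wheel, and Bollob\'as asked the same question for larger $r$. Horev
answered it for $r=4$, and conjectured a formula for all $r$ and all orders
$n\ge 2r+1$. We determine the extremal number for every sufficiently large $r$
and every $n\ge 2r+1$. For such $r$, the conjectured formula is correct if, and
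only if, $n\ge (5r-9)/2$. We also prove, for every $r\ge 4$, the conjecture
that graphs containing no $r$-wheel are $r$-colorable.

\bigskip
AMS Subject Classification: 05C35, 05C38, 05C15, 05C83

Keywords: wheel, subdivision, extremal number, longest cycle, twins, coloring.
\end{abstract}

\section{Introduction}

For $r\ge 3$, an {\it $r$-wheel} consists of a cycle $C$, a vertex
$v\notin V(C)$ called its {\it center}, and $r$ edges from $v$ to $C$. In other
words, it is a subdivision of the wheel with $r$ spokes in which no spoke is
subdivided. A graph is {\it $r$-wheel-free} if none of its subgraphs is an
$r$-wheel. Let $\ex(n,r)$ be the largest number of edges in an $r$-wheel-free
graph on $n$ vertices.

Answering a question of Erd\H{o}s, Thomassen \cite{Th74} proved that
$\ex(n,3)=2n-3$. Bollob\'as \cite{Bo78} posed the problem of determining
$\ex(n,r)$ for larger $r$. Horev \cite{Ho11} solved the case $r=4$ and proposed
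a general answer. Let $B_{n,r}$ be obtained from $K_{r-1,n-r+1}$ by adding a
maximum matching to the side of size $r-1$.

\begin{conj}[Horev]\label{horev}
For $r\ge 4$ and $n\ge 2r+1$,
$$\ex(n,r)=(r-1)(n-r+1)+\lfloor (r-1)/2\rfloor,$$
and $B_{n,r}$ is the only extremal graph.
\end{conj}

A longest path argument of Turner \cite{Tu05} shows that every $r$-wheel-free
graph has a vertex of degree at most $r$ (see \cite{Ab14}). So
$\ex(n,r)\le rn$, and such graphs are $(r+1)$-colorable. It is conjectured, see
\cite{Ab14}, that they are $r$-colorable; this would be best possible because
of $K_r$. The case $r=3$ follows from work of Thomassen and Toft \cite{TT81},
and the case $r=4$ is due to Aboulker \cite{Ab14}. To our knowledge, both
conjectures were open for every $r\ge 5$.

Our first result solves the extremal problem for large $r$, throughout the
range of Conjecture~\ref{horev}.

\begin{theo}\label{main}
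There exists $r_0$ such that, for all $r\ge r_0$ and $n\ge 2r+1$,
$$\ex(n,r)=\max_{1\le s\le r-1}
\left\{s(n-s)+\left\lfloor \frac{s(r-s)}2\right\rfloor\right\}.$$
This equals the number in Conjecture~\ref{horev} if, and only if,
$n\ge (5r-9)/2$. If $n\ge (5r-7)/2$ then $B_{n,r}$ is the only extremal graph.
\end{theo}

The construction behind Theorem~\ref{main} shows that Conjecture~\ref{horev},
as stated, is false for every $r\ge 12$. The upper bound rests on the following
structural result, which does not need $r$ to be large.

\begin{theo}\label{twins}
Let $r\ge 4$ and let $G$ be an $r$-wheel-free graph with minimum degree at
least $r$. Then $G$ has $r-1$ vertices of degree $r$ with the same
neighborhood. If $G$ is also $3$-connected then $G\cong K_{r,r}$.
\end{theo}

Theorem~\ref{twins} settles the coloring conjecture, and it determines
$\ex(n,r)$ for each $r$ up to a term independent of $n$.

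\begin{cor}\label{allr}
For $r\ge 4$, every $r$-wheel-free graph is $r$-colorable. For $r\ge 5$ and
$n\ge r+1$,
$$(r-1)n-(r-1)^2\le \ex(n,r)\le (r-1)n-(r^2-1)/2.$$
\end{cor}

Our argument resembles a device of He, Wang and Yu \cite{HWY} from their
proof of the Kelmans--Seymour conjecture. They grow a connected subgraph $M$
for as long as their hypotheses survive its contraction, and then study what
the failure of every further enlargement forces next to $M$. In our
argument, $M$ is a path. The property to be preserved is that, from the last
vertex of $M$ onward, some continuation of $M$ still collects $r$ neighbors of
a single vertex. When $M$ is longest with this property, the rotations of
P\'osa \cite{Po76} determine the neighborhoods of $r-1$ vertices completely.
This refines the argument of Turner. The theorem of \cite{HWY} itself is not
used.

Theorem~\ref{twins} lets us prove Theorem~\ref{main} by induction once $n$
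exceeds about $5r/2$. For smaller $n$, we delete vertices of low degree until
the minimum degree exceeds a third of the order, and then count edges along a
longest cycle.

Section 2 lists the known results that we use. Theorem~\ref{twins} and
Corollary~\ref{allr} are proved in Section 3. Section 4 treats graphs whose
minimum degree is large compared to their order. We prove Theorem~\ref{main} in
Section 5, and close with some remarks in Section 6.

\medskip

We now fix notation. Graphs are finite and simple. We write $e(G)$, $\delta(G)$
and $\Delta(G)$ for the number of edges, the minimum degree and the maximum
degree of $G$, and $N(v)$ and $d(v)$ for the neighborhood and the degree of a
vertex $v$. Paths and cycles are given an orientation. The predecessor and the
successor of a vertex $u$ are $u^-$ and $u^+$, and $X^+=\{u^+:u\in X\}$.
Throughout,
$$k:=r-1,$$
and a {\it wheel} means an $r$-wheel. Thus $G$ is wheel-free exactly when each
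vertex has at most $k$ neighbors on each cycle that avoids it.

\section{Previous results}

We begin with three classical facts, due to Dirac \cite{Di52} and Ore
\cite{Or60,Or61}.

\begin{lem}\label{classical}
Let $H$ be a graph with $m\ge 3$ vertices and no Hamilton cycle. Then
\begin{itemize}
\item[$(i)$] $\delta(H)<m/2$,
\item[$(ii)$] the ends of any Hamilton path of $H$ have degree sum at most
$m-1$, and
\item[$(iii)$] $e(H)\le \binom{m-1}{2}+1$.
\end{itemize}
\end{lem}

The other result that we need is the minimum degree form of a theorem of
Enomoto, van den Heuvel, Kaneko and Saito \cite{EHKS95}.

\begin{lem}\label{ehks}
Let $H$ be a $2$-connected graph with $m$ vertices and
$\delta(H)\ge (m+2)/3$. If $H$ has a path with $p$ vertices then $H$ has a
cycle with at least $p-1$ vertices.
\end{lem}

\section{A maximal path}

In this section we prove Theorem~\ref{twins} and derive its consequences. The
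first lemma is the heart of the paper.

\begin{lem}\label{stem}
Let $k\ge 3$ and let $G$ be a wheel-free graph with $\delta(G)\ge k+1$. Then
$G$ has $k$ vertices of degree $k+1$ with the same neighborhood.
\end{lem}

\pf Consider all pairs $(Q,v)$ in which $Q$ is a path, $v\notin V(Q)$, and $v$
has at least $k+1$ neighbors on $Q$. Such a pair is obtained from any longest
path by removing its last vertex. Given a pair, let $W$ consist of the last $k$
neighbors of $v$ on $Q$, and let $c$ be the neighbor of $v$ on $Q$ that comes
immediately before them. The {\it stem} of the pair is the initial segment $M$
of $Q$ ending at $c$.

Choose a pair whose stem is as long as possible, and fix the corresponding
$v,W,c,M$. Call a path in $G-v$ {\it admissible} if it has $M$ as an initial
segment and contains $W$. By the choice of $M$, the neighbors of $v$ that come
after $c$ on an admissible path are precisely the vertices of $W$.

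\medskip
{\it Claim} 1. If $Q$ is admissible and ends at $y$, then $y\in W$, $y$ has no
neighbor in $M$, and $y$ has exactly $k$ neighbors on $Q$ and no other neighbor
except $v$.

An edge from $y$ to $M$ would close a cycle in $G-v$ through $W\cup\{c\}$,
giving a wheel with center $v$. So all neighbors of $y$ on $Q$ come after $c$.
There are at most $k$ of them, since otherwise $(Q-y,y)$ would have a longer
stem than $M$.

Suppose first that $Q$ cannot be extended at $y$ in $G-v$. As $d(y)\ge k+1$,
the vertex $y$ has exactly $k$ neighbors on $Q$ and is adjacent to $v$. Hence
$y\in W$, and the claim holds for $Q$. If $Q$ could be extended, then a maximal
extension would be admissible and would end outside $W$, contrary to what we
have just shown. This proves Claim 1.

\medskip
{\it Claim} 2. If $Q$ is admissible and ends at $y$, then $y^-\notin W$ and
$N(y)=\{v\}\cup\{w^-:w\in W\}$, where predecessors are taken on $Q$.

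If $y^-\in W$, then the segment of $Q$ from $c$ to $y^-$, together with $v$,
forms a cycle. This cycle contains all $k+1$ neighbors of $y$, a contradiction.

Now let $z$ be a neighbor of $y$ on $Q$. Follow $Q$ up to $z$, pass to $y$, and
follow $Q$ backward to $z^+$. The resulting path is admissible, because $z$
comes after $c$. So $z^+\in W$ by Claim 1. There are $k=|W|$ choices of $z$,
and Claim 2 follows.

\medskip
Let $Q$ be any admissible path. Let $w_1,\ldots,w_k$ be the vertices of $W$ in
their order on $Q$, and put $z_i=w_i^-$. Until the end of the proof,
predecessors and successors refer to $Q$. The last vertex of $Q$ is $w_k$, and
$N(w_k)=\{v,z_1,\ldots,z_k\}$.

For $1\le i<k$, let $Q_i$ be the admissible path that follows $Q$ up to $z_i$,
passes to $w_k$, and follows $Q$ backward to $w_i$. Claim 2, applied to $Q_i$,
gives $w_i^+\notin W$ and
\begin{equation}\label{nbr}
N(w_i)=\{v,z_1,\ldots,z_i\}\cup\{w_i^+,\ldots,w_{k-1}^+\}.
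\end{equation}

\medskip
{\it Claim} 3. For $2\le j\le k-1$, exactly one vertex of $Q$ lies between
$w_j$ and $w_{j+1}$.

By (\ref{nbr}), $z_1w_2\in E(G)$. Follow $Q$ up to $z_1$, pass to $w_2$, follow
$Q$ forward to $w_k$, pass to $z_2$, and follow $Q$ backward to $w_1$. This
path is admissible. Since $z_2\ne w_1$, Claim 2 gives
$$N(w_1)=\{v,z_1,w_1^+\}\cup\{z_3,\ldots,z_k\}.$$
Neither this list nor the list in (\ref{nbr}) for $i=1$ has a repeated entry.
Hence $\{z_3,\ldots,z_k\}=\{w_2^+,\ldots,w_{k-1}^+\}$. Both sets are listed in
their order on $Q$, so $w_j^+=z_{j+1}$ for $2\le j\le k-1$. This proves
Claim~3.

\medskip
As $Q$ was arbitrary, Claim 3 also applies to $Q_1$. The last two vertices of
$W$ on $Q_1$ are $w_2$ and $w_1$, and $k-1\ge 2$. So exactly one vertex lies
between them; that is, $w_1^+=z_2$. Now (\ref{nbr}) shows that every vertex of
$W$ has neighborhood $\{v,z_1,\ldots,z_k\}$. \qed

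\medskip
The next lemma completes the proof of Theorem~\ref{twins}.

\begin{lem}\label{krr}
Let $k\ge 3$ and let $G$ be a $3$-connected wheel-free graph with
$\delta(G)\ge k+1$. Then $G\cong K_{k+1,k+1}$.
\end{lem}

\pf By Lemma~\ref{stem}, there is a set $W$ of $k$ vertices that all have the
same neighborhood $Z$, with $|Z|=k+1$. For $z\in Z$, there is a cycle with
vertex set $W\cup (Z-\{z\})$, and it contains $k$ neighbors of $z$ in $W$. So
$Z$ is independent. As $\delta(G)\ge k+1$, each vertex of $Z$ has a neighbor
outside $W\cup Z$.

Call a path a {\it link} if it joins two vertices of $Z$ and has no internal
vertex in $W\cup Z$. We claim that
\begin{itemize}
\item[(1)] no two internally disjoint links have different pairs of ends.
\end{itemize}
Otherwise, the two links and the remaining vertices of $Z$ form $k-1$ disjoint
paths with ends in $Z$. Using $k-1$ vertices of $W$, we can join these paths
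into a cycle. The last vertex of $W$ is then the center of a wheel.

Each component of $G-(W\cup Z)$ has at least three neighbors in $Z$, since $G$
is $3$-connected. By (1), there is only one such component, say $D$. Choose a
tree whose set of leaves is $Z$ and whose other vertices lie in $D$. If this
tree had two vertices of degree at least three, then it would contain two
disjoint links. So it consists of $k+1\ge 4$ paths from a vertex $x\in V(D)$ to
$Z$. We call these paths, with $x$ removed, the {\it legs}.

Suppose some link avoids $x$. Then it has a subpath that joins two different
legs and is otherwise disjoint from the tree. This subpath and those two legs
contain one link, while $x$ and two other legs form a second. This contradicts
(1).

Therefore each component of $D-x$ has at most one neighbor in $Z$. Since $G$ is
$3$-connected, $V(D)=\{x\}$. So $G\cong K_{k+1,k+1}$. \qed

\medskip
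We can now bound the number of edges.

\begin{lem}\label{sparse}
Let $k\ge 4$ and let $G$ be a wheel-free graph with $n\ge k+2$ vertices. Then
$e(G)\le kn-k(k+2)/2$. Moreover, if $\delta(G)\ge k+1$ then
$e(G)\le kn-k^2+1$.
\end{lem}

\pf We use induction on $n$. Let $n=k+2$. Then $G$ is not complete, so
$\delta(G)\le k$. If $\Delta(G)\le k$ then $e(G)\le k(k+2)/2$. If $d(v)=k+1$
for some $v$, then $G-v$ has no Hamilton cycle, and
Lemma~\ref{classical}$(iii)$ gives
$e(G)\le k+1+\binom k2+1\le k(k+2)/2$.

Now let $n>k+2$. If $\delta(G)\le k$, we delete a vertex of minimum degree and
apply induction. So assume $\delta(G)\ge k+1$. It suffices to prove the second
bound, as it implies the first.

If $G$ is $3$-connected then $G\cong K_{k+1,k+1}$ by Lemma~\ref{krr}, and
$e(G)=kn-k^2+1$. Otherwise, $G$ is the union of two induced subgraphs that have
at most two common vertices and each have a vertex not in the other. Each has
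at least $k+2$ vertices, since $\delta(G)\ge k+1$. By induction,
$e(G)\le k(n+2)-k(k+2)=kn-k^2$. \qed

\medskip
\noindent{\it Proof of Corollary~\ref{allr}.} Let $G$ be a wheel-free graph
that is not $r$-colorable and has as few vertices as possible. Then
$\delta(G)\ge r$. By Lemma~\ref{stem}, two vertices $w,w'$ have the same
neighborhood. An $r$-coloring of $G-w$ extends to $G$ by giving $w$ the color
of $w'$, a contradiction.

The upper bound on $\ex(n,r)$ is Lemma~\ref{sparse}. The lower bound is given
by $K_{k,n-k}$, which is wheel-free: a cycle that avoids a vertex of one side
meets the other side in at most $k$ vertices. \qed

\section{Graphs of large minimum degree}

For integers $n$ and $s$, put
$$h_n(s)=s(n-s)+\frac{s(k+1-s)}2=\frac{s(2n+k+1-3s)}2 .$$
The two lemmas of this section bound the number of edges of a wheel-free graph
with minimum degree at least $(n+4)/3$. We first deal with small cuts.

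\begin{lem}\label{cut}
Let $k\ge 27$ and let $G$ be a wheel-free graph with $n\ge k+2$ vertices and
$\delta(G)\ge (n+4)/3$. Suppose $G$ is not $3$-connected. Then
$2e(G)\le (k+4)n$, and if $n\le 8k/5$ then $2e(G)\le kn$.
\end{lem}

\pf Write $\delta=\delta(G)$. Partition $V(G)$ into sets $A_1,S,A_2$ such that
$|S|\le 2$, $A_1$ and $A_2$ are nonempty, and no edge joins $A_1$ to $A_2$.
Then
$$\delta-1\le |A_i|\le n-\delta-1\le 2\delta-5 \quad (i=1,2).$$

For $v\in A_i$, the graph $G[A_i]-v$ has at most $2\delta-6$ vertices and
minimum degree at least $\delta-3$. By Lemma~\ref{classical}$(i)$, it has a
Hamilton cycle. So $v$ has at most $k$ neighbors in $A_i$, and $d(v)\le k+2$.
Hence $2e(G)\le (k+2)n+2n$.

We also have $d(v)\le |A_i|+1$ for $v\in A_i$, and $|A_i|\le 2n/3$. Thus
$$2e(G)\le |A_1|^2+|A_2|^2+3n\le 5n^2/9+3n.$$
For $n\le 8k/5$, this is at most $(8k/9+3)n\le kn$. \qed

\medskip
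In the $3$-connected case, the circumference controls every degree.

\begin{lem}\label{dense}
Let $k\ge 27$ and let $G$ be a $3$-connected wheel-free graph with $n\ge k+2$
vertices and $\delta(G)\ge (n+4)/3$. Then one of the following holds:
\begin{itemize}
\item[$(i)$] $2e(G)\le (k+1)n$, and if $n\le 8k/5$ then $2e(G)\le kn$.
\item[$(ii)$] There are integers $d$ and $q$, with $\delta(G)\le d\le k$ and
$q\ge 0$, such that
$$2e(G)\le 2h_n(d)+q(b-q/2),\quad\mbox{where } b=k+n-4d+3/2.$$
If $q=0$ then, in addition, $G$ has an independent set of size $n-d$ and
$\Delta(G)\le k+1+n-2d$.
\end{itemize}
\end{lem}

\pf Let $\ell$ be the length of a longest cycle in $G$, and let $m=n-\ell$. We
first show that
\begin{equation}\label{maxdeg}
\Delta(G)\le k+1+m.
\end{equation}
For any vertex $v$, the graph $G-v$ is $2$-connected, has $n-1$ vertices and
minimum degree at least $(n+1)/3$, and has a path with $\ell-1$ vertices. By
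Lemma~\ref{ehks}, it has a cycle that misses at most $m+1$ of its vertices.
This cycle contains at most $k$ neighbors of $v$, so (\ref{maxdeg}) holds.

\medskip
{\it Case} 1. $m=0$.

By (\ref{maxdeg}), $2e(G)\le (k+1)n$. Suppose $n\le 8k/5$, and fix a Hamilton
cycle of $G$. If $d(v)=k+1$ then $G-v$ has no Hamilton cycle. So
Lemma~\ref{classical}$(ii)$ gives $d(v^-)+d(v^+)\le n$, and one of $v^-,v^+$
has degree at most $4k/5\le k-2$. A vertex can play this role for at most two
choices of $v$. Hence the average degree is at most $k$, and $(i)$ holds.

\medskip
{\it Case} 2. $m\ge 1$.

By Lemma~\ref{ehks}, $G$ has no path with $\ell+2$ vertices. In particular, the
vertices outside any longest cycle form an independent set. Choose a longest
cycle $C$ and a vertex $y\notin V(C)$ so that $d:=d(y)$ is maximum. Then
$X:=N(y)$ is contained in $V(C)$, and $\delta(G)\le d\le k$.

Since $C$ is longest, $X\cap X^+=\emptyset$ and $X^+$ is independent. No vertex
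$u^+\in X^+$ has a neighbor $y'$ outside $C$: such a neighbor would differ from
$y$, and $y'u^+\ldots uy$, running along $C$, would be a path with $\ell+2$
vertices. Thus
\begin{itemize}
\item[(1)] $X^+\cup (V(G)-V(C))$ is an independent set of size $d+m$.
\end{itemize}
Let $q=\ell-2d$ be the number of vertices of $C$ outside $X\cup X^+$. We claim
that
\begin{itemize}
\item[(2)] the degrees of the vertices in $X^+$ sum to at most
$d^2+q(q+1)/2$.
\end{itemize}

Let $f\in X^+$. If $f^+\in X$, then replacing $f$ by $y$ in $C$ gives a longest
cycle that avoids $f$. So $d(f)\le d$ by the choice of $C$ and $y$.

Let $t$ be the number of the remaining vertices of $X^+$. Their successors lie
outside $X\cup X^+$, so $t\le q$. If $t=0$ then (2) is clear. If $t=1$ then, by
(1), the remaining vertex has degree at most $\ell-d=d+q$, and (2) holds.

So assume $t\ge 2$, and let $u^+,w^+$ be two of the remaining vertices. Follow
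$C$ forward from $u^+$ to $w$, pass through $y$ to $u$, and follow $C$ backward
to $w^+$. This is a Hamilton path of $G[V(C)\cup\{y\}]$, a graph with no
Hamilton cycle. By (1) and Lemma~\ref{classical}$(ii)$,
$d(u^+)+d(w^+)\le \ell=2d+q$. Averaging over all such pairs, we see that the
$t$ degrees sum to at most $t(d+q/2)\le td+q^2/2$. This proves (2).

\medskip
Each of the $m$ vertices outside $C$ has degree at most $d$. We apply (2) to
$X^+$, and (\ref{maxdeg}) to the other $d+q$ vertices of $C$. As $n=2d+q+m$,
this gives
\begin{align*}
2e(G)&\le md+d^2+q(q+1)/2+(d+q)(k+1+m)\\
&=2h_n(d)+q\big(k+1+m-2d+(q+1)/2\big)\\
&=2h_n(d)+q(b-q/2).
\end{align*}
If $q=0$ then $m=n-2d$, and the last assertion of $(ii)$ follows from (1) and
(\ref{maxdeg}). \qed

\section{Proof of Theorem~\ref{main}}

Let $k=r-1$ be sufficiently large. The constants implied by $O(\cdot)$ below
are absolute. Define
$$\psi(n)=\max_{1\le s\le k}\lfloor h_n(s)\rfloor,\qquad
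\varphi(n)=\lfloor h_n(k)\rfloor=kn-k^2+\lfloor k/2\rfloor .$$
These are the numbers in Theorem~\ref{main} and Conjecture~\ref{horev},
respectively.

The function $h_n$ is a concave quadratic with its maximum at
$s^*=(2n+k+1)/6$, and $h_n(s+1)-h_n(s)=3(s^*-s-1/2)$. So any $s$ that attains
$\psi(n)$ satisfies $s=k$ or $s>s^*-1$. Since $h_n(s)-h_{n-1}(s)=s$, we obtain
\begin{equation}\label{slope}
\psi(n)-\psi(n-1)\ge \min\{k,(2n+k-7)/6\}.
\end{equation}

\medskip
{\it Step} 1. The lower bound.

Let $(k+2)/2\le s\le k$ and $n>s$. Then $k+1-s\le s-1$, so there is a graph $H$
with $s$ vertices, $\lfloor s(k+1-s)/2\rfloor$ edges and maximum degree at most
$k+1-s$. Join $H$ completely to an independent set $I$ of size $n-s$. The
resulting graph has $\lfloor h_n(s)\rfloor$ edges.

A vertex of $I$ has degree $s\le k$. A cycle that avoids a vertex $v$ of $H$
has at most $s-1$ vertices in $H$, and hence at most $s-1$ vertices in $I$. So
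it contains at most $(s-1)+(k+1-s)=k$ neighbors of $v$. Thus the graph is
wheel-free. For $n\ge 2k+3$, the value $\psi(n)$ is attained by some $s$ in the
above range, and hence $\ex(n,r)\ge\psi(n)$.

A direct calculation gives
\begin{equation}\label{threshold}
\varphi(n)-h_n(k-1)=n-\lceil 5k/2\rceil+2.
\end{equation}
If the right side is nonnegative then $s^*\ge k-1/2$, so $h_n(s)\le h_n(k-1)$
for all $s\le k-1$. Hence $\psi(n)=\varphi(n)$ if, and only if,
$n\ge \lceil 5k/2\rceil-2$, that is, $n\ge (5r-9)/2$.

\medskip
{\it Step} 2. A bound suited to induction.

For small $n$, wheel-free graphs may have more than $\psi(n)$ edges, so we
induct with a larger function. Let $n_0=2k+3$. Put $F(n)=\psi(n)$ for
$n\ge n_0$, and
$$F(n)=\psi(n_0)-\sum_{i=n+1}^{n_0}\big(\lfloor i/3\rfloor+1\big)
\quad\mbox{for } k+1\le n<n_0.$$
By (\ref{slope}), $F(n)\ge\psi(n)$ for all $n\ge k+1$. We have
\begin{align*}
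2\psi(n_0)&=(5k+7)^2/12+O(1),\\
2\sum_{i=n+1}^{n_0}\big(\lfloor i/3\rfloor+1\big)
&=(n_0^2-n^2)/3+5(n_0-n)/3+O(1).
\end{align*}
Therefore, for $k+1\le n\le n_0$,
\begin{equation}\label{F}
2F(n)=kn+\frac13\left(n-\frac{3k}2\right)^2+\frac{5n}3-\frac{3k}2+O(1).
\end{equation}
It follows that
\begin{itemize}
\item[(1)] $2F(n)>kn$ for $n\ge k+1$, and $2F(n)>(k+4)n$ for $n\ge 8k/5$.
\end{itemize}
Indeed, for $n\le n_0$, this follows from (\ref{F}), because
$5n/3-3k/2\ge k/6$, and because $(n-3k/2)^2\ge k^2/100$ when $n\ge 8k/5$. For
$n>n_0$, it follows from (\ref{slope}), which gives $2F(n)-2F(n-1)\ge k+4$.

\medskip
{\it Step} 3. Every wheel-free graph $G$ with $n\ge k+1$ vertices has
$e(G)\le F(n)$.

Let $G$ be a counterexample with $n$ minimum. By (1), $n\ge k+2$. By
minimality, $\delta(G)>F(n)-F(n-1)$. Moreover, $\delta(G)\le k$; for otherwise
Lemma~\ref{sparse} gives $e(G)\le kn-k^2+1<\varphi(n)\le F(n)$. Hence, by the
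definition of $F$ and by (\ref{slope}),
\begin{itemize}
\item[(2)] $\delta(G)\ge (n+4)/3$, and if $n>n_0$ then
$\delta(G)>(2n+k-7)/6$.
\end{itemize}
By (1) and Lemma~\ref{cut}, $G$ is $3$-connected. By (1) again,
Lemma~\ref{dense}$(i)$ does not hold. So we may take $d,q,b$ as in
Lemma~\ref{dense}$(ii)$.

If $b\le 0$ then $e(G)\le\lfloor h_n(d)\rfloor\le\psi(n)\le F(n)$, a
contradiction. So $b>0$. If $n>n_0$, then (2) gives $b<(k-n)/3+7<0$. Thus
$n\le n_0$ and
$$n/3\le d\le (k+n)/4+1.$$
Since $q(b-q/2)\le b^2/2$, we have $2e(G)\le g(d)+O(k)$, where
$$g(x)=x(2n+k-3x)+(k+n-4x)^2/2.$$
The function $g$ is convex, and its values at $n/3$ and $(k+n)/4$ are
$$\frac{k^2}2+\frac{7n^2}{18}\quad\mbox{and}\quad\frac{(k+n)(k+5n)}{16},$$
respectively. So $2e(G)$ is at most the larger of these two numbers, plus
$O(k)$.

On the other hand, (\ref{F}) gives $2F(n)=3k^2/4+n^2/3+O(k)$. The quantity
$3k^2/4+n^2/3$ exceeds the two numbers above by
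$$\frac{k^2}4-\frac{n^2}{18}\quad\mbox{and}\quad
\frac{33k^2-18kn+n^2}{48}.$$
Both differences decrease in $n$ for $0\le n\le 2k+3$, and at $n=2k$ they equal
$k^2/36$ and $k^2/48$. Hence $2F(n)-2e(G)\ge k^2/48-O(k)>0$, a contradiction.

Steps 1 and 3 show that $\ex(n,r)=\psi(n)$ for $n\ge 2r+1$.

\medskip
{\it Step} 4. Uniqueness.

Let $n\ge\lceil 5k/2\rceil-1$, that is, $n\ge (5r-7)/2$. Let $G$ be wheel-free
with $n$ vertices and $\varphi(n)$ edges. We prove by induction on $n$ that
$G\cong B_{n,r}$. Since $\ex(n-1,r)=\varphi(n-1)=\varphi(n)-k$, we have
$\delta(G)\ge k$. By Lemma~\ref{sparse}, $\delta(G)=k$.

First, suppose $n\le 3k-4$. Then $\delta(G)\ge (n+4)/3$. By (1) and
Lemmas~\ref{cut} and \ref{dense}, we have Lemma~\ref{dense}$(ii)$ with $d=k$
and $b=n-3k+3/2\le -5/2$. If $q\ge 1$ then $2e(G)\le 2h_n(k)-3<2\varphi(n)$. So
$q=0$, and $G$ has an independent set $I$ of size $n-k$. As $\delta(G)=k$, each
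vertex of $I$ is adjacent to all $k$ vertices outside $I$. As
$\Delta(G)\le n-k+1$, the edges of $G-I$ form a matching. It has
$\lfloor k/2\rfloor$ edges, so $G\cong B_{n,r}$.

Now suppose $n\ge 3k-3$, and let $d(v)=k$. By induction, $G-v\cong B_{n-1,r}$.
Let $X$ be its side of size $k$, and let $I$ be its other side. Suppose $v$ has
a neighbor $z\in I$. Using two other neighbors of $v$, we find a path through
$v$ that joins two vertices of $X$, avoids $z$, has no internal vertex in $X$,
and has at most two vertices in $I$. Since $|I|\ge k+2$, we can complete it,
using $k-1$ further vertices of $I-\{z\}$, to a cycle through $X\cup\{v\}$.
This gives a wheel with center $z$, a contradiction. Hence $N(v)=X$, and
$G\cong B_{n,r}$. \qed

\section{Concluding remarks}

The construction in Step 1 of Section 5 does not require $r$ to be large. With
$s=r-2$, it is the join of a cycle of length $r-2$ and an independent set. By
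(\ref{threshold}), it has more edges than Conjecture~\ref{horev} allows
whenever $2r+1\le n<(5r-9)/2$, and such an $n$ exists for every $r\ge 12$. For
$r=12$ and $n=25$, it has $160$ edges, while $B_{25,12}$ has $159$.

A related problem of Erd\H{o}s forbids a cycle with many chords at one of its
own vertices. There, too, a complete bipartite graph is extremal for large $n$,
as Jiang \cite{Ji04} proved, while Lewin had shown that this fails for some
smaller $n$ (see \cite{Bo78}). As we recall, joins of a nearly regular graph
with an independent set also appear in work of Chen and Ning on that problem,
and we claim no novelty for constructions of this shape. The two problems
differ in an essential way. In a Hamiltonian graph, the chord condition bounds
every degree, whereas a path with an added dominating vertex is Hamiltonian and
contains no $r$-wheel for any $r\ge 3$. This is why we need
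Theorem~\ref{twins} and Lemma~\ref{ehks}.

We have not computed $r_0$. For $5\le r<r_0$, our results determine $\ex(n,r)$
only up to the additive term in Corollary~\ref{allr}. The obstacle is the
induction in Step 3, which needs room to absorb dense graphs of order about
$2r$. An example is the union of two copies of $K_r$ that share an edge.

\begin{ques}
Does the formula in Theorem~\ref{main} hold for all $r\ge 5$ and $n\ge 2r+1$?
\end{ques}

\end{document}
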